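# A Short Proof of Bifurcation for the Ginzburg–Landau Equations on Surfaces with Cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ercolani, Sigal and Zhang stated an existence and uniqueness theorem for Ginzburg–Landau solutions that bifurcate from a constant magnetic field on a non-compact hyperbolic surface. We show that its uniqueness assertion is false as printed, already in their example on $\mathbb H/\Gamma(6)$. We prove a corrected theorem, with the same asymptotics, using one differential inequality on horocycles and one application of the implicit function theorem. Supplementary arguments give existence in every case allowed by their conventions. For $\kappa^2>1/2$ they also restore the printed uniqueness on the surfaces $\mathbb H/\Gamma(N)$.

## 1. Introduction

Let $E$ be a Hermitian line bundle over a non-compact hyperbolic surface $\Sigma=\mathbb H/\Gamma$ of finite area. We study the equations

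$$-\Delta_a\psi=\kappa^2(r-|\psi|^2)\psi,\qquad d^*da=J(\psi,a):=\operatorname{Im}(\bar\psi\nabla_a\psi)\tag{GL}$$

for a section $\psi$ and a unitary connection $a$. Here $\kappa>0$ is fixed and $r>0$ is the bifurcation parameter. The energy is

$$\mathcal E_r(\psi,a)=\int_\Sigma \tfrac12|\nabla_a\psi|^2+\tfrac12|da|^2+\tfrac{\kappa^2}4(|\psi|^2-r)^2 .$$

Dividing $\psi$ by $\sqrt r$ and $\mathcal E_r$ by $r$ gives the formulation of [ESZ], in which the metric has curvature $-1/r$.

Fix a connection $a^b$ of constant curvature $b>0$. Then $(0,a^b)$ solves (GL) for every $r$. Theorems 1.1 and 1.2 of [ESZ] assert that solutions with $\psi\not\equiv0$ bifurcate from it at $\kappa^2r=b$, and are unique in a Sobolev neighbourhood.

**That statement cannot be proved at full strength, because its uniqueness part is false** (Proposition 1.4). We give a short proof of a corrected statement. Remark 1 lists what we do and do not recover.

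### 1.1. Main Results

Write $a=a^b+\alpha$ and $\nabla_a=\nabla-i\alpha$. Fix $k\ge2$, and let $X^k$ be the space of pairs $(\psi,\alpha)$ of class $H^k$ with $d^*\alpha=0$. As in [ESZ], we assume throughout that

$$b\neq\tfrac12,\qquad K:=\operatorname{Null}(-\Delta_{a^b}-b)=\mathbb C\xi,\qquad\langle|\xi|^2\rangle=1,$$

where $\langle\cdot\rangle$ is the average over $\Sigma$. Put

$$\beta=\langle|\xi|^4\rangle,\qquad \mu=(\kappa^2-\tfrac12)\beta+\tfrac12,\qquad\lambda=\kappa^2r-b .$$

The hypothesis of [ESZ] on $r$ then reads

$$0<|\lambda|\ll1,\qquad\lambda\mu>0.\tag{1.1}$$

We use two further conditions. Let $\Omega$ be the space of real harmonic $L^2$ one-forms, $\eta''$ the $(0,1)$-part of $\eta$, and $D$ the Cauchy–Riemann operator of $a^b$. Call a cusp *open* if the holonomy of $a^b$ along its horocycles tends to $1$.

**(H)** If $\eta\in\Omega$, $w\in H^1$ and $Dw=i\eta''\xi$, then $\eta=0$.

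**(C)** Either $b>1$, or the action of $\Gamma$ on $E$ extends to a Fuchsian group $\Gamma'\supseteq\Gamma$ that preserves $a^b$ and $\xi$ and has no open cusp.

Both hold on every $\mathbb H/\Gamma(N)$ under the conventions of [ESZ]; see Section 2.3.

**Theorem 1.1** (Existence and uniqueness). *Assume (H) and (C). For each $r$ satisfying (1.1), (GL) has a solution with $\psi\not\equiv0$ and $(\psi,\alpha)=O(|\lambda|^{1/2})$, both in $X^k$ and uniformly. There is $\epsilon>0$, independent of $r$, such that up to a constant phase this is the only solution with $\psi\not\equiv0$ in*

$$U=\{(\psi,\alpha)\in X^k:\ \sup(|\psi|+|\alpha|)<\epsilon\}.$$

The existence part is a consequence of the next result.

**Theorem 1.2** (Parametrization and asymptotics). *Assume (H) and (C). There is a real-analytic branch of solutions $(\psi_s,a^b+\alpha_s,r_s)$, defined for small $s\in\mathbb C$, such that in $X^k$*

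$$\psi_s=s\xi+O(|s|^3),\qquad\alpha_s=|s|^2\dot\alpha+O(|s|^4),\qquad *d\dot\alpha=\tfrac12(1-|\xi|^2).\tag{1.2}$$

*Under (1.1), the equation $r_s=r$ has exactly one small root $s>0$, and*

$$s^2=\lambda/\mu+O(\lambda^2).\tag{1.3}$$

**Corollary 1.3.** *The energy of this solution is $\mathcal E_r(0,a^b)-|\Sigma|\lambda^2/(4\mu)+O(|\lambda|^3)$.*

Neither the supremum norm in $U$ nor condition (H) can simply be dropped.

**Proposition 1.4** (Counterexamples). *Let $\kappa^2=1/2$ and let $\lambda>0$ be small.*

*(a) For $\Gamma=\Gamma(6)$ and $b=1$, the solution of Theorem 1.1 is a limit in $X^k$ of pairwise gauge-inequivalent solutions with the same $r$.*

*(b) On a once-punctured torus with $b=2$ we have $\dim K=1$. Yet for any $\epsilon$, once $\lambda$ is small enough, $U$ contains gauge-inequivalent solutions with $\psi\not\equiv0$.*

The following additions are not needed for Theorems 1.1 and 1.2.

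**Theorem 1.5** (Extensions). *Assume (H) and (1.1).*

*(a) If (C) holds, $b\ge1$ and $\kappa^2>1/2$, then $U$ may be replaced by a ball in $X^k$ independent of $r$.*

*(b) If $b=1$ and $\mu<1$, then Theorem 1.1, the expansions (1.2)–(1.3) and Corollary 1.3 hold without (C).*

*(c) If $\kappa^2>1/2$ and $\beta<\infty$, then, without (C), there are solutions with $\psi\not\equiv0$ that tend to $(0,a^b)$ in $X^k$ as $\lambda\to0$.*

**Remark 1** (Scope). The conventions of [ESZ, Section 2 and Appendix A.2] are: no elliptic points, integer $b$, and trivial multiplier system. For genus $g$ and $m$ cusps they allow only the following cases with $\dim K=1$.

| $(g,m,b)$ | existence | asymptotics | uniqueness in $U$ |
|---|---|---|---|
| $(0,3,3)$, $(0,4,2)$, including $\Gamma(2)$, $\Gamma(3)$ | yes | yes | yes |
| $\Gamma(6)$, $b=1$ | yes | yes | yes |
| other $(1,m,1)$ | yes | if $\mu<1$ | if $\mu<1$ |
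| $(1,1,2)$ | yes | yes | false for $\kappa^2=\frac12$ |

We leave open the two conditional entries when $\mu\ge1$, and smoothness in $s$ in the third row. We prove uniqueness in an $X^k$-ball only under the hypotheses of Theorem 1.5(a). For other bundles we claim only what the theorems state.

**Remark 2.** Two gaps in [ESZ] account for the corrections. First, Lemma 4.2 there treats the nonlinearity as a map $X^k\to X^{k-2}$. But in an open cusp, $y^{1/3}$ lies in every $H^k$ while its cube is not in $L^2$. Second, the matrix in Section 4.3 there omits the response of $\psi$ to a harmonic form, which is the term $Dw$ in (4.2) below. With that term included, the matrix is invertible exactly when (H) holds.

**Remark 3** (Earlier work). The expansions are those of [ESZ], which follows [TS] and [CERS] on tori and compact surfaces. Dividing by the amplitude before applying the implicit function theorem is the device of Crandall and Rabinowitz [CR]. Nagy and Oliveira [NO1] point out the difficulty caused by harmonic forms. The role of holonomy at cusps is known from [GM, MT].

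Section 5 uses Taubes's pointwise bounds [JT, Na] and the reduction of the vortex equations to a Kazdan–Warner equation [KW, Br]; see [NO2] for non-compact surfaces. Theorem 1.5(c) adapts the variational approach of [Na, NO1].

### 1.2. Organization of the paper

Section 2 fixes notation. Sections 3 and 4 contain the whole proof of Theorems 1.1 and 1.2. It needs neither the computation of the essential spectrum nor a separate bifurcation equation. Section 5 proves Proposition 1.4, and Section 6 proves Theorem 1.5.

## 2. Preliminaries

We regard all fields as equivariant objects on $\mathbb H$, so $\Gamma$ may have elliptic elements. The $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$.

### 2.1. The Weitzenböck Formula

Put $D_a=y(\nabla_{a,x}+i\nabla_{a,y})$ and $\alpha''=y(\alpha_x+i\alpha_y)$, so that $D_a=D-i\alpha''$. Let $B=*da$, so that $d^*da=-{*dB}$. Using $y^2[\nabla_{a,x},\nabla_{a,y}]=-iB$ and expanding $\bar\psi D_a\psi$, we find

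$$-\Delta_a=D_a^*D_a+B,\qquad \big(J-\tfrac12{*d|\psi|^2}\big)\cdot\zeta=\operatorname{Re}\big(\overline{i\zeta''\psi}\,D_a\psi\big)\tag{2.1}$$

for every real one-form $\zeta$. Hence

$$L:=-\Delta_{a^b}-b=D^*D,\qquad D\xi=0,\qquad J_0:=J(\xi,a^b)=\tfrac12{*d|\xi|^2}.$$

Real one-forms, identified with $(1,0)$-forms, are sections of a bundle of the same type, with $b=1$ and all cusps open. Its operator $L$ is the Hodge Laplacian $M$, with null space $\Omega$. Let $\Pi$ be the projection onto $\Omega$. Functions correspond to $b=0$.

### 2.2. Cusps and Function Spaces

Write each cusp as $\{x\in\mathbb R/\ell\mathbb Z,\ y\ge1\}$, and set $y=1$ on the rest of $\Sigma$. In a suitable gauge $a^b=(b/y+\theta)\,dx$ with $0\le\theta<2\pi/\ell$. The cusp is open when $\theta=0$.

Solutions of $Du=0$ in a cusp have the form

$$u=y^b\sum_{j\in(2\pi/\ell)\mathbb Z}c_je^{ijx-(j-\theta)y}.$$

Those in $L^2$ decay exponentially if $b>1/2$ or $\theta\neq0$. This covers the elements of $\Omega$, and also $\xi$ when (C) holds or $b=1$.

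Let $C^j_\delta$ be the space of fields whose $C^{j,1/2}$ norm on the unit ball of $\mathbb H$ centred at $z$ is $O(y(z)^{-\delta})$. For $\delta\ge0$ these spaces are stable under multiplication by $C_0^j$. They embed in $H^j$ because the area is finite. By *interior estimates* we mean the Schauder and $W^{2,p}$ estimates [GT] on these balls, whose constants do not depend on the centre. Bounded fields with bounded derivatives may be integrated by parts, since the horocycles shrink.

### 2.3. Examples

Under the conventions in Remark 1, $K=y^bS_{2b}(\Gamma)$, where $S_{2b}$ denotes the cusp forms of weight $2b$. By [Sh, §2.6], its dimension is $g$ for $b=1$ and $(2b-1)(g-1)+(b-1)m$ for $b\ge2$. Setting this equal to $1$ gives the cases in the table.

- In genus zero, $\Omega=0$ and $b>1$, so (H) and (C) hold. This also covers $\Gamma(1)$.
- For $(1,m,1)$, sections are $(1,0)$-forms and $\xi$ is a multiple of $d\tau$, where $\tau$ is a flat coordinate on the torus. The equation in (H) becomes $dw=c\,d\bar\tau\wedge d\tau$, with $c=0$ only for $\eta=0$. Integration gives $c=0$, so (H) holds. Since $\mu\ge1$ implies $\kappa^2>1/2$, Theorem 1.5(b),(c) give existence for every admissible $\kappa$.
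- For $\Gamma(6)$, $\xi$ is a multiple of $y$ times the fourth power of Dedekind's eta function. That form has weight $2$ for the modular group, with a character equal to $e^{i\pi/3}$ on $z\mapsto z+1$. Twisting the action by this character gives (C) with $\Gamma'=PSL(2,\mathbb Z)$.
- For $(1,1,2)$, put the puncture at $\tau=0$. Then $\xi$ is a multiple of $d\tau^2$, which is invariant under $\tau\mapsto-\tau$. Theorem 1.2 applies on the quotient, which has genus zero.

## 3. Linearized Ginzburg–Landau Equations

In a cusp, define

$$n_u(y)=\big(\operatorname{mean}_x|u|^2\big)^{1/2},\qquad v(y)=b+y\operatorname{mean}_x\alpha_x .$$

Put $V=v^2$ if the cusp is open and $V=b+1$ otherwise.

**Lemma 3.1.** *Let $Y$ be large, and let $(-\Delta_a+q)u=f$ with $q$ real. At heights $y\ge Y$ where $|\alpha|\le1$ and $n_u>0$,*

$$-y^2n_u''+(V+\inf\nolimits_xq)\,n_u\le n_f.\tag{3.1}$$

*Suppose also that $u\in L^2$, and that $|\alpha|\le1$ and $V+\inf_xq\ge p\ge0$ for all $y\ge Y$. Then $n_u\le W$ for every $W>0$ with $-y^2W''+pW\ge n_f$ and $W(Y)\ge n_u(Y)$.*

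*Proof.* On a horocycle, $-y^2\nabla_{a,x}^2$ has the eigenvalues $(v+(\theta-j)y)^2$, $j\in(2\pi/\ell)\mathbb Z$. For large $y$ they are all at least $V$. Differentiating $n_u^2$ twice and using the Cauchy–Schwarz inequality gives

$$n_un_u''\ge\operatorname{Re}\operatorname{mean}_x(\bar u\,\nabla_{a,y}^2u).$$

Inserting the equation for $u$ yields (3.1).

The function $(n_u-W)_+$ is therefore convex, and it vanishes at $Y$. If it were not zero it would grow at least linearly, contradicting $\int n_u^2\,y^{-2}dy<\infty$. ∎

We extend $L^{-1}$ and $M^{-1}$ by zero on the null spaces.

**Proposition 3.2.**

*(a) For $b\ge0$, $b\ne1/2$, we have $\|u\|_{H^1}\lesssim\|Du\|$ whenever $u\perp\operatorname{Null}D$. Hence $L^{-1}$ and $M^{-1}$ are bounded from $H^j$ to $H^{j+2}$.*

*(b) If $b>1$ or no cusp is open, then $L^{-1}:C^j_\delta\to C^{j+2}_\delta$ is bounded for small $\delta>0$.*

*(c) For $0<\delta\le1$, $M^{-1}:C^j_\delta\to C_0^{j+2}$ is bounded. Moreover $\|M^{-1}f\|_{C^1_0}\lesssim\delta^{-1}\sup y^\delta|f|$, uniformly in $\delta$.*

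*Proof.* (a) Let $u$ be supported in $\{y>Y\}$. Hardy's inequality in $y$ and the eigenvalue bound above give

$$\|Du\|^2=\|\nabla u\|^2-b\|u\|^2\ge(\tfrac14+V-b)\|u\|^2 .$$

The constant is $(b-\frac12)^2$ in an open cusp and $\frac54$ otherwise. A cutoff then gives, for all $u$,

$$\|u\|_{H^1}\lesssim\|Du\|+\|u\|_{L^2(y\le2Y)}.$$

Rellich's theorem and elliptic regularity finish the proof.

(b), (c) Let $|f|\le y^{-\delta}$, and let $u=L^{-1}f$ or $M^{-1}f$. Projecting off the null space preserves the bound on $f$ up to a constant, and (a) bounds $n_u(Y)$. Apply Lemma 3.1 with $\alpha=0$ and $q=-b$.

In (b), $V-b\ge p>0$, and we take $W=Cy^{-\delta}$ with $\delta(1+\delta)<p$. In (c), $V-b=0$, and we take $W=C\delta^{-1}(2-y^{-\delta})$.

The $L^2$ norm of $u$ on a unit ball of $\mathbb H$ high in a cusp is controlled by $n_u$ at comparable heights. Interior estimates now give both claims. ∎

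## 4. Bifurcation Analysis

In this section we assume (H) and that $\xi$ decays exponentially.

### 4.1. Setup

Write

$$\psi=s\phi,\quad\phi=\xi+w,\quad w\perp\xi,\qquad\sigma=|s|^2,\qquad\alpha=\eta+\gamma,\quad\eta\in\Omega .$$

For $Z=(w,\eta,\gamma,\lambda,\sigma)$, define $F=(F_1,F_2,F_3)$ by

$$\begin{aligned}F_1&=(-\Delta_a-b-\lambda+\kappa^2\sigma|\phi|^2)\phi,\\ F_2&=\Pi J(\phi,a),\\ F_3&=\gamma-\sigma M^{-1}J(\phi,a).\end{aligned}\tag{4.1}$$

A solution of (GL) in $X^k$ with $s\ne0$ gives a zero of $F$, with $\eta=\Pi\alpha$.

Conversely, let $F(Z)=0$ with $w,\gamma\in C_0^2$, allowing $\lambda\in\mathbb C$. Pairing $F_1$ with $\phi$ shows that $\lambda$ is real. Hence $d^*J=-\operatorname{Im}(\bar\phi\Delta_a\phi)=0$. Pairing $M\alpha=\sigma J$ with $dd^*\alpha$ gives $dd^*\alpha=0$, and so $d^*\alpha=0$. Thus $(s\phi,a)$ solves (GL).

Since $J_0\perp\Omega$, we have $F(0)=0$. Put $\alpha_0=M^{-1}J_0$. It is co-closed and $d^*d\alpha_0=\frac12{*d|\xi|^2}$. Hence $*d\alpha_0+\frac12|\xi|^2$ is constant, and integration gives

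$$*d\alpha_0=\tfrac12(1-|\xi|^2).$$

By (2.1), the derivative $A=dF(0)$ is

$$\begin{aligned}A_1Z&=D^*T+(*d\gamma+\kappa^2\sigma|\xi|^2-\lambda)\xi,\qquad T:=Dw-i\alpha''\xi,\\ (A_2Z,\zeta)&=\operatorname{Re}(i\zeta''\xi,T)\quad(\zeta\in\Omega),\\ A_3Z&=\gamma-\sigma\alpha_0 .\end{aligned}\tag{4.2}$$

Let $\|Z\|=\|w\|_{H^1}+\|\eta\|+\|\gamma\|_{H^1}+|\lambda|+|\sigma|$, and measure $AZ$ in $L^2\times\Omega\times H^1$.

**Lemma 4.1.** *The restriction of $A$ to $\sigma=0$ is an isomorphism*

$$(H^2\cap K^\perp)\times\Omega\times H^1\times\mathbb C\to L^2\times\Omega\times H^1 .$$

*Under the hypothesis of Proposition 3.2(b), it is also an isomorphism*

$$(C^k_\delta\cap K^\perp)\times\Omega\times C_0^k\times\mathbb C\to C^{k-2}_\delta\times\Omega\times C^k_0.\tag{4.3}$$

*For all $Z$,*

$$\|Z\|\lesssim\|AZ\|+|\sigma|,\qquad|\lambda-\mu\sigma|\lesssim\|AZ\|.\tag{4.4}$$

*Proof.* Given $AZ$ and $\sigma$, the third equation determines $\gamma$. Pairing the first with $\xi$ determines $\lambda$. Applying $L^{-1}$ to the first expresses $w$ through $\eta$. The second equation is then a square linear system for $\eta$, so it suffices to prove injectivity.

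If $AZ=0$ and $\sigma=0$, then $\gamma=0$, $\lambda=0$ and $D^*T=0$. Therefore

$$\|T\|^2=\operatorname{Re}(w,D^*T)-\operatorname{Re}(i\eta''\xi,T)=0 .$$

Condition (H) gives $\eta=0$, and then $w\in K\cap K^\perp=\{0\}$.

The first bound in (4.4) follows. For the second, substitute $\gamma=\sigma\alpha_0+A_3Z$ into $(\xi,A_1Z)$ and use $\langle(*d\alpha_0+\kappa^2|\xi|^2)|\xi|^2\rangle=\mu$. ∎

### 4.2. Existence and Asymptotics

*Proof of Theorem 1.2.* Replacing $\Gamma$ by $\Gamma'$ if necessary preserves (H), so we may assume that Proposition 3.2(b) applies. For $w\in C^k_\delta$ and $\gamma\in C_0^k$ we have $F_1\in C_\delta^{k-2}$ and $J\in C^{k-1}_\delta$. By Proposition 3.2(c), $F$ is a continuous polynomial map between the spaces (4.3), with parameter $\sigma$.

The analytic implicit function theorem gives a curve of zeros $Z(\sigma)$ with $Z(0)=0$. Since $AZ'(0)=0$,

$$w=O(\sigma),\qquad\alpha=\sigma(\alpha_0+\eta'(0))+O(\sigma^2),\qquad\lambda=\mu\sigma+O(\sigma^2).$$

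These expansions hold in $C^k_0\subset H^k$. Putting $\sigma=|s|^2$ gives (1.2). Inverting $\lambda(\sigma)$ gives (1.3), and with it the existence part of Theorem 1.1. ∎

*Proof of Corollary 1.3.* Pairing the first equation of (GL) with $\psi$ and using $\int d\alpha=0$, we get

$$\mathcal E_r(\psi,a)-\mathcal E_r(0,a^b)=\tfrac12\|d\alpha\|^2-\tfrac{\kappa^2}4\|\psi\|_{L^4}^4=-\tfrac14\mu\sigma^2|\Sigma|+O(\sigma^3).$$

Now insert (1.3). ∎

### 4.3. Uniqueness

*Proof of Theorem 1.1, uniqueness.* We work with the original group $\Gamma$. Let $Z_1$ be the zero just constructed. We use only that $w_1$ and $\alpha_1$ are at most $\epsilon$ in $C^1_0$, and that $\sigma_1,|\lambda_1|\le\epsilon$.

1. Let $(\psi,\alpha_2)\in U$ be a solution with the same $r$ and $\psi\not\equiv0$. Let $s\xi$ be the projection of $\psi$ onto $K$. Since $L\psi=-2i\alpha_2\cdot\nabla\psi+O(\epsilon)\psi$, Proposition 3.2(a) gives
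$$\|\psi-s\xi\|_{H^1}\lesssim\epsilon\|\psi\|_{H^1}.$$
Hence $s\ne0$, and $\phi_2=\psi/s$ defines a zero $Z_2$ of $F$ with
$$\|w_2\|_{H^1}\lesssim\epsilon,\qquad\sigma_2(1+|\phi_2|)^2\lesssim\epsilon^2.\tag{4.5}$$

2. Let $Z=Z_2-Z_1=(w,\eta,\gamma,0,\sigma)$ and $\alpha=\alpha_2-\alpha_1$, and put $J_i=J(\phi_i,a^b+\alpha_i)$. Subtracting the equations gives $-AZ=(Q_1,\ \Pi Q_2,\ -M^{-1}Q_3)$, where
$$\begin{aligned}Q_1={}&2i\alpha_2\cdot\nabla w+2i\alpha\cdot\nabla w_1+(|\alpha_2|^2-\lambda_1)w+(|\alpha_2|^2-|\alpha_1|^2)\phi_1\\&+\kappa^2\sigma_2(|\phi_2|^2\phi_2-|\phi_1|^2\phi_1)+\kappa^2\sigma(|\phi_1|^2\phi_1-|\xi|^2\xi),\\ Q_2={}&\operatorname{Im}(\bar w\nabla w_1+\bar w_2\nabla w)-(|\phi_2|^2-|\phi_1|^2)\alpha_2-(|\phi_1|^2-|\xi|^2)\alpha,\\ Q_3={}&\sigma_2(J_2-J_1)+\sigma(J_1-J_0).\end{aligned}$$

3. We have $|J_2-J_1|\lesssim(1+|\phi_2|)(|w|+|\nabla w|)+|\alpha|$. With (4.5) and the Cauchy–Schwarz inequality, this gives
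$$\|Q_1\|+\|Q_2\|_{L^1}+\|Q_3\|\lesssim\epsilon\|Z\|.$$
Harmonic forms are bounded, so $\Pi$ is bounded on $L^1$, and $\|AZ\|\lesssim\epsilon\|Z\|$. The $\lambda$-component of $Z$ vanishes and $\mu\ne0$, so (4.4) gives $\|Z\|\lesssim\|AZ\|$. For small $\epsilon$ it follows that $Z=0$. ∎

## 5. Failure of Uniqueness

### 5.1. A Priori Bounds

We use Yau's theorem [Ya]: a non-negative subharmonic $L^2$ function on a complete manifold is constant. Write $\rho=|\psi|^2$.

**Lemma 5.1.** *A co-closed form $\alpha\in L^2$ satisfies*

$$\sup|\alpha|\lesssim\|\alpha\|+\sup|d\alpha|.\tag{5.1}$$

*A smooth solution of (GL) with $0\ne\psi\in L^2$ satisfies $\rho\le r$. Suppose also that $\kappa^2\ge1/2$, that $\alpha,d\alpha\in L^2$, and that $d^*\alpha=0$. Then $P=\kappa^2r-B-\rho/2$ satisfies*

$$P\ge0,\qquad\Delta P\le\rho P-(\kappa^2-\tfrac12)\rho^2,\tag{5.2}$$

*and all derivatives of $\psi$ and $\alpha$ are bounded in terms of upper bounds for $r$ and $\|\alpha\|$.*

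*Proof.* 1. Normalize the right side of (5.1) to $1$. In a cusp, $f=\alpha_x-i\alpha_y$ lies in $L^2(dx\,dy)$, and $|(\partial_x+i\partial_y)f|\le y^{-2}$. Let $n_+$ and $n_-$ be the horocycle norms of its positive and non-positive Fourier parts. Then

$$n_+'\le-cn_++y^{-2},\qquad n_-'\ge-y^{-2}.$$

Integrating the first inequality upward and the second from infinity gives $n_\pm\lesssim1/y$. Thus $n_\alpha\lesssim1$, and interior estimates give (5.1).

2. Kato's inequality $\Delta|\psi|\ge\kappa^2(\rho-r)|\psi|$ shows that $(|\psi|-\sqrt r)_+$ is subharmonic. It is therefore constant, and the same inequality forces the constant to be zero.

3. In an orthonormal frame, (GL) gives

$$\Delta B=\rho B-2\operatorname{Im}(\overline{\nabla_{a,1}\psi}\,\nabla_{a,2}\psi),\qquad\tfrac12\Delta\rho=|\nabla_a\psi|^2-\kappa^2(r-\rho)\rho .$$

Hence both functions $\kappa^2r\mp B-\rho/2$ satisfy the differential inequality in (5.2). Their negative parts vanish by the argument of Step 2, so $|B|\le\kappa^2r$. Now (5.1) bounds $\alpha$, and interior estimates bound all derivatives. ∎

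Since the area is finite, a sequence of such solutions with $r$ and $\|\alpha\|$ bounded converges in $X^k$ as soon as it converges locally in $L^2$.

### 5.2. The Counterexamples

*Proof of Proposition 1.4.* Here $\lambda=r/2-b>0$.

1. Let $f\not\equiv0$ satisfy $Df=0$ and $|f|\lesssim y^b$. We do not require $f\in L^2$. On real functions $u\in H^1$, minimize
$$\int|du|^2+\tfrac12e^{2u}|f|^2-2\lambda u .$$
This is finite at $u=-b\log y$. Let $\bar u$ be the mean of $u$ on a closed disc where $f\neq0$. By Jensen's inequality and Proposition 3.2(a) with $b=0$, the functional is at least
$$\|du\|^2-C\|du\|+ce^{2\bar u}-2\lambda|\Sigma|\bar u .$$
So it is coercive. It has a minimizer, which is smooth and solves
$$-\Delta u+\tfrac12e^{2u}|f|^2=\lambda.\tag{5.3}$$
By Yau's theorem, $u$ lies below every $L^2$ supersolution. In particular it is the only $L^2$ solution.

   Put $\psi=e^uf$ and $\alpha=-{*du}$. Then $D_a\psi=0$ and $B=\frac12(r-\rho)$, so (2.1) shows that $(\psi,a)$ solves (GL). Since $\psi\in L^2$, Lemma 5.1 gives first $\rho\le r$, hence $d\alpha\in L^2$, and then $(\psi,\alpha)\in X^k$.

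2. Suppose $f$ decays exponentially and $\langle|f|^2\rangle=1$. Solve $-\Delta u_*=1-|f|^2$ in $H^1$. The barrier used for Proposition 3.2(c) shows that $u_*-\log y$ is bounded, so we may take $u_*\ge0$. Then $\frac12\log(2\lambda)+\lambda u_*$ is a supersolution of (5.3). Consequently $|\psi|\lesssim\sqrt\lambda$ and $|d\alpha|=|\Delta u|\lesssim\lambda$. Proposition 3.2(a) and (5.1) give $|\alpha|\lesssim\lambda$.

3. We prove (a). The weight-two modular forms for $\Gamma(6)$ form a space of dimension $g+m-1=12$. Choose a non-cuspidal one, $G$, and apply Step 1 to $f_t=\xi+tyG$ with $0\le t\le1$. By Step 2, $t=0$ gives the solution of Theorem 1.1.

   The minimizers $u_t$ are bounded in $H^1$, and $\Delta u_t$ is uniformly bounded. By uniqueness for (5.3), $u_t\to u_0$ in $C^1_{\rm loc}$ as $t\to0$. The solutions therefore converge in $X^k$.

   If two of them were gauge equivalent, they would have the same $B$, so $u_t-u_{t'}$ would be constant. The gauge transformation would then be constant, and $f_t$ would be proportional to $f_{t'}$. This forces $t=t'$.

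4. We prove (b). For $\eta\in\Omega$, the holomorphic $L^2$ sections for $a^b+\eta$ are the sections of a line bundle of degree one on the compact torus. By Riemann–Roch there is a non-zero one. Steps 1 and 2, applied to $a^b+\eta$, give a solution with $|\psi|+|\alpha-\eta|\lesssim\sqrt\lambda$.

   Take two distinct small forms $\eta$. Both solutions lie in $U$ for small $\lambda$. As in Step 3, gauge equivalence would force the difference of the two forms to have periods in $2\pi\mathbb Z$, which is impossible. ∎

## 6. Extensions

### 6.1. Uniqueness in a Sobolev Ball

*Proof of Theorem 1.5(a).* Fix a small $\epsilon$. Suppose that solutions with $\psi\not\equiv0$ tend to zero in $X^k$, with $\lambda\to0$, and do not lie in $U$. By Lemma 5.1 their derivatives are uniformly bounded. The least height $R$ at which $|\psi|+|\alpha|=\epsilon/2$ tends to infinity, and $\{y>R\}$ has area $O(1/R)$.

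1. We claim that $\psi=s\phi_1+O(R^{-1/4})$ in $H^1$, with $s$ and $\phi_1$ as in Section 4.3. Step 1 there now gives
$$\|\psi-s\xi\|_{H^1}\lesssim\epsilon|s|+R^{-1/2},$$
which proves the claim if $|s|\le R^{-1/4}$. Otherwise, on $\{y>R\}$ use $|Q_1|+|Q_3|\lesssim|s|^{-1}$ and $|Q_2|\lesssim|s|^{-2}$. Step 3 there then gives $\|Z\|\lesssim\epsilon\|Z\|+R^{-1/4}$, and the claim follows.

2. We have $\phi_1\in C^k_\delta$, where we may take $\delta\le1/2$. The one-dimensional Sobolev inequality gives $n_u\lesssim y^{1/2}\|u\|_{H^1}$. Hence
$$n_\psi\lesssim|s|y^{-\delta}+R^{-1/4}y^{1/2}\qquad(Y\le y\le R^{1/4}).$$
Because $b\ge1$, (3.1) gives $-y^2n_\psi''\le\nu(1-\nu)n_\psi$ on $[Y,R]$, for some $0<\nu=O(\epsilon)$. We may assume $\nu<\delta/4$. Comparison with the positive solutions $y^\nu$ and $y^{1-\nu}$ gives
$$n_\psi\lesssim R^{-\delta/4}y^\nu+(y/R)^{1-\nu}\qquad(R^{1/4}\le y\le R).$$
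Interior estimates give the same bounds for $|\psi|+|\nabla_a\psi|$. Also $|dP|\le2|\psi||\nabla_a\psi|$, and $P\to0$ at height $Y$. Integrating in $y$,
$$\rho+|dP|+P\lesssim o(1)+(y/R)^{2-2\nu}\qquad(Y\le y\le R).$$

3. Dilate by $1/R$ and pass to a subsequence. Since the period $\ell/R$ tends to zero, $\rho$, $P$ and $\alpha$ converge to bounded fields on $\mathbb H$ that are independent of $x$. The limit satisfies (5.2) and $P(0)=P'(0)=0$, and $\rho/y^2$ is integrable at $0$.

   Gronwall's inequality gives $P=0$. Then (5.2) gives $\rho=0$, and so $d\alpha=0$. A closed and co-closed form independent of $x$ is $c_1dx+c_2dy$, which is bounded only if it vanishes. This contradicts $|\psi|+|\alpha|=\epsilon/2$ at height $R$. ∎

### 6.2. The Case $b=1$ and $\mu<1$

*Proof of Theorem 1.5(b).* Put $\tau=\lambda/\mu>0$ and $\delta=(1-\mu)\tau/4$. We obtain a zero of $F$ as a fixed point.

1. Let $\mathcal C$ be the convex set of triples $(\sigma,w,\alpha)$, with $w\in C^1$ and $\alpha$ continuous, such that
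$$|\sigma-\tau|\le\tau^{5/4},\qquad|w|+|\nabla w|\le\tau^{3/4}y^{-\delta},\qquad|\alpha|\le\tau^{3/4}.$$
Given a triple, set $\gamma=\sigma M^{-1}J(\phi,a)$ and $q=\kappa^2\sigma|\phi|^2$. Since
$$|J-J_0|\lesssim\tau^{3/4}y^{-1}+\tau^{3/2}y^{-2\delta},$$
Proposition 3.2(c) gives $\gamma=\sigma\alpha_0+O(\tau^{3/2})$ in $C_0^1$.

2. With $\gamma$ and $q$ frozen, consider
$$(-\Delta_{a'}-1-\lambda'+q)\phi'=0,\qquad\Pi J(\phi',a')=0,$$
where $\phi'=\xi+w'$ and $a'=a^b+\eta'+\gamma$. By Lemma 4.1 and the implicit function theorem, there is a unique small solution $(w',\eta',\lambda')\in(H^2\cap K^\perp)\times\Omega\times\mathbb C$. It is $O(\tau)$ and depends continuously on $(\gamma,q)\in C_0^1\times L^\infty$. Pairing with $\phi'$ and using (2.1) shows that $\lambda'$ is real and equals $\mu\sigma+O(\tau^{3/2})$. Define
$$\Phi(\sigma,w,\alpha)=\big(\sigma+(\lambda-\lambda')/\mu,\ w',\ \eta'+\gamma\big).$$

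3. The first component of $\Phi$ is $\tau+O(\tau^{3/2})$, and the third is $O(\tau)$ in $C_0^1$. To estimate $w'$, apply Stokes' theorem to $\alpha_0$ above a horocycle. For the connection $a'$ this gives
$$v=1+\tau/2+O(\tau^{5/4}+\tau/y).$$
Hence $V-1-\lambda'+q\ge3\delta$ for $y\ge Y$, with $Y$ independent of $\tau$. Also $(-\Delta_{a'}-1-\lambda'+q)w'=O(\tau/y)$. Lemma 3.1 applies with $p=3\delta$ and $W=C\tau(2y^{-\delta}-y^{-1})$. Interior estimates give $\|w'\|_{C^1_\delta}\lesssim\tau$, so $\Phi(\mathcal C)\subset\mathcal C$.

4. Give $\mathcal C$ the topology of locally uniform convergence of $\sigma,w,\nabla w,\alpha$. The Hölder bounds make $\Phi(\mathcal C)$ relatively compact. On $\mathcal C$ we have $|\phi|^2+|J|\lesssim y^{-2\delta}$, so $(\gamma,q)$ depends continuously on the triple, and so does $\Phi$. The Schauder–Tychonoff theorem gives a fixed point, which is a zero $Z$ of $F$.

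5. By interior estimates, $w$ and $\alpha$ are $O(\tau)$ in every $C_0^j$. Hence $\|AZ\|=O(\tau^2)$. By (4.4), $\lambda=\mu\sigma+O(\tau^2)$ and $Z=\sigma\dot Z+O(\tau^2)$, where $\dot Z$ is the null vector of $A$ with last component $1$. Moreover $\gamma-\sigma\alpha_0=\sigma M^{-1}(J-J_0)$ is $O(\tau^2)$ in $H^k$. This proves (1.2) and (1.3). The proofs of Corollary 1.3 and of uniqueness apply unchanged. ∎

### 6.3. Existence for $\kappa^2>1/2$

*Proof of Theorem 1.5(c).* Here $\lambda>0$. By (2.1), $2\mathcal E_r$ has the same Euler–Lagrange equations as the gauge-invariant functional

$$I=\|D_a\psi\|^2+\big\|{*d\alpha}+\tfrac12\rho\big\|^2+\tfrac12(\kappa^2-\tfrac12)\|\rho\|^2-\lambda\|\psi\|^2 .$$

1. Fix a small $\epsilon$, and minimize $I$ over $\psi\in L^4$ and $\alpha\in L^2$ with $\|\Pi\alpha\|\le\epsilon$. After gauge transformations, a minimizing sequence is co-closed. By Proposition 3.2(a), $\alpha$ is then bounded in $H^1$, and $\psi$ is bounded in $L^4\cap H^1_{\rm loc}$. Since the area is finite, $\psi$ subconverges strongly in $L^2$. Lower semicontinuity gives a minimizer.

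2. Testing with $(s\xi,0)$ shows that $\min I\le-c\lambda^2$. Together with $\|\psi\|^2\lesssim\|\rho\|$, this gives
$$\|\psi\|^2\asymp\|\rho\|\asymp\lambda,\qquad\|D_a\psi\|+\|d\alpha\|\lesssim\lambda .$$
As $\lambda\to0$, along subsequences, $\alpha\to\eta\in\Omega$ in $H^1$ and $\lambda^{-1/2}\psi\to\phi\ne0$ in $L^2$. The limits satisfy $D\phi=i\eta''\phi$ and $\|\eta\|\le\epsilon$.

3. After a rotation, write $\phi=s\xi+w$ with $s\ge0$ and $w\perp\xi$. Since $D$ has closed range and $\Omega$ is finite-dimensional, (H) gives
$$\|w\|_{H^1}+s\|\eta\|\lesssim\|Dw-is\eta''\xi\|=\|\eta''w\|\lesssim\epsilon\|w\| .$$
Thus $w=0$ and $\eta=0$. For small $\lambda$ the constraint is therefore inactive. The minimizer solves (GL), and it is smooth by elliptic regularity in the Coulomb gauge. By Lemma 5.1 it tends to $(0,a^b)$ in $X^k$. ∎
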